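# Equivariant maps for 4-fan partitions: a short proof of the full classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagojević, Vrećica and Živaljević studied equivariant maps from $S^3$ to the complements of the arrangements that arise in partitions of two measures by a 4-fan. We give a short proof of their main theorems, for both the cyclic and the generalized quaternion group. The proof computes no obstruction cocycle, intersection poset or group of coinvariants. It also settles the three families left open in their 2004 paper.

## 1. The result

Let $\alpha=(a_1,a_2,a_3,a_4)$ be positive integers with sum $n$, and let
$$W_n=\{x\in\mathbb R^n: x_1+\dots+x_n=0\}.$$
Split the coordinates into four consecutive groups of sizes $a_1,\dots,a_4$. Let $L(\alpha)\subset W_n$ be the subspace on which each group has sum zero.

Put $\omega=e^{2\pi i/n}$. Two groups act freely on the unit sphere $S^3\subset\mathbb C^2$: the cyclic group $C_n=\langle g\rangle$ and the generalized quaternion group $Q_{4n}=\langle\epsilon,j\rangle$. The actions are
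$$g(z,w)=(\omega z,\omega w),\qquad \epsilon(z,w)=(e^{\pi i/n}z,e^{\pi i/n}w),\qquad j(z,w)=(-\bar w,\bar z).$$
On $W_n$, both $g$ and $\epsilon$ act by $x\mapsto(x_2,\dots,x_n,x_1)$, and $j$ acts by $x\mapsto(x_n,\dots,x_1)$. For either group $G$, put
$$M_G(\alpha)=W_n\setminus\bigcup_{h\in G}hL(\alpha).$$
A *$G$-map* is a continuous equivariant map.

**Theorem.** *Let $G=C_n$ or $G=Q_{4n}$. A $G$-map $S^3\to M_G(\alpha)$ exists if and only if $\alpha$ is neither $(p,p,p,p)$ nor a permutation of $(p,p,p,2p)$ for any $p$. Equivalently, it exists if and only if*
$$n/\gcd(a_1,a_2,a_3,a_4)\ge 6.$$

### Previous results

The question comes from Bárány and Matoušek [1, 2]. If no such map exists, then any two suitable probability measures on $S^2$ can be cut simultaneously in the proportions $\alpha/n$ by a 4-fan. They obtained such partitions for $(1,1,1,2)$ and $(1,1,1,1)$.

Vrećica and Živaljević [8] began the obstruction calculations for general $\alpha$. Blagojević, Vrećica and Živaljević proved the theorem for $C_n$ [3, Theorem 18]. They proved it for $Q_{4n}$ [3, Theorem 19] except for the following families, which they left open:
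$$(p,q,p+q,p+q),\ p\ne q;\qquad (p,q,r,p+q),\ r\notin\{p,p+q\};\qquad (p,p,q,q+r).$$
Their proof is the only one I know. It evaluates obstruction cocycles, computes $H_2(M_G(\alpha))$ from intersection posets by the Ziegler–Živaljević formula, and then computes coinvariants. It distinguishes eight cases for $C_n$ and thirteen for $Q_{4n}$.

All statements about [3] refer to its 2004 arXiv version; I have not compared the journal text. There $\alpha$ is understood up to cyclic permutation. The cyclic group is introduced as $\langle\epsilon^2\rangle$, but the calculations let its generator act on $W_n$ by the one-step shift, as we do. This reading is necessary: for $\alpha=(1,1,1,1)$, the two-step shift fixes the point $(1,-1,1,-1)$ of the complement.

### What is new

In terms of partial sums, the task is to avoid certain ties among four coordinates. Two reductions replace the calculations of [3].

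1. For the cyclic group, it suffices to avoid ties *at the maximum* (Section 3). A map that does this can be written down (Section 4).
2. A quaternionic map can be glued from two copies of a cyclic one (Section 5).

The three open families need no separate treatment. Nonexistence follows from the classical congruence for degrees of equivariant maps, which we also prove (Section 6).

Besides the Hurewicz theorem, the Mayer–Vietoris sequence and mapping degree, we use two standard facts.

* **General position.** If $U\subset\mathbb R^n$ is open and $D$ is a finite union of linear subspaces of codimension at least $c$, then $U\setminus D\hookrightarrow U$ induces isomorphisms on $\pi_i$ and $H_i$ for $i\le c-2$.
* **Free actions.** On a simplicial complex with a free action, equivariant maps and homotopies can be built skeleton by skeleton, by treating one simplex in each orbit. In particular, an equivariant homotopy of the restriction of a $G$-map to an invariant subcomplex extends to an equivariant homotopy of the whole map.

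## 2. Partial sums

Index the coordinates of $y\in\mathbb R^n$ by $\mathbb Z_n$. Write $\gamma$ for $g$ or $\epsilon$, according to the group, and set
$$(\gamma y)_t=y_{t+1},\qquad (jy)_t=-y_{-t}.$$
The map $\mathbb R^n\to W_n$ given by $x_t=y_t-y_{t-1}$ is equivariant. It has an equivariant right inverse: choose $y$ with sum zero. Moreover, $x\in L(\alpha)$ exactly when $y$ is constant on
$$A=\{0,\ a_1,\ a_1+a_2,\ a_1+a_2+a_3\}.$$
So we may replace $M_G(\alpha)$ by its preimage $N_G\subset\mathbb R^n$. This consists of the vectors that are nonconstant on every set $t+A$ if $G=C_n$, and on every set $t\pm A$ if $G=Q_{4n}$.

The $G$-maps $F:S^3\to\mathbb R^n$ are exactly the maps
$$F(q)_t=f(\gamma^tq),\tag{1}$$
where $f:S^3\to\mathbb R$ is continuous and, in the quaternionic case, satisfies $f(jq)=-f(q)$. Indeed, $f$ must be the coordinate $F_0$. Conversely, in the quaternionic case (1) is well defined and equivariant because $\epsilon^n=j^2=-1$ and $\epsilon^tj=j\epsilon^{-t}$.

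By equivariance, $F$ lands in $N_G$ if and only if, for every $q$, the four numbers $f(\gamma^aq)$, $a\in A$, are not all equal. The four transformations $\gamma^a$ of $S^3$ depend only on $\alpha/n$. We may therefore assume
$$\gcd(a_1,a_2,a_3,a_4)=1.$$
We must show that a map exists for $n\ge6$ and does not exist for $n=4,5$.

Call the sets $t\pm A$ **blocks**. Since $A$ contains $0$ and generates $\mathbb Z_n$, we have:
$$\text{no block lies in a coset of a proper subgroup of }\mathbb Z_n.\tag{2}$$
Put
$$M=\{y\in\mathbb R^n: y\text{ is nonconstant on every block}\}.$$
Then $M=N_{Q_{4n}}\subset N_{C_n}$. For both groups we will construct maps into $M$.

## 3. Only ties at the maximum matter

For nonempty $S\subset\mathbb Z_n$, write $\max_S y=\max_{s\in S}y_s$ and define
$$Y_S=\bigl\{y\in\mathbb R^n:\ \{s\in S: y_s=\max\nolimits_S y\}\text{ contains no block}\bigr\},\qquad Y=Y_{\mathbb Z_n}.$$
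These sets are open. We have $M=\bigcap_SY_S$, because a vector that is constant on a block $B$ is not in $Y_B$.

The space $M$ is obtained from $\mathbb R^n$, and also from each $Y_S$, by deleting finitely many subspaces of codimension $3$. By general position, $M$ and all the $Y_S$ are simply connected.

**Lemma 1.** *The diagonal embedding $M\to\prod_S Y_S$ induces an isomorphism on $\pi_2$.*

*Proof.* By the Hurewicz theorem, it suffices to show that the inclusions induce an isomorphism $H_2(M)\to\bigoplus_SH_2(Y_S)$.

List the nonempty sets $S$ in order of nonincreasing size, and intersect the $Y_S$ one at a time. Fix $S\neq\mathbb Z_n$, and let $X$ be the intersection of the $Y_T$ with $T$ earlier than $S$. The Mayer–Vietoris sequence contains
$$H_3(X\cup Y_S)\to H_2(X\cap Y_S)\to H_2(X)\oplus H_2(Y_S)\to H_2(X\cup Y_S).$$
The lemma follows by induction if the two outer groups vanish.

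Consider the open convex set
$$O=\{y: y_t>\max\nolimits_Sy\ \text{ for all }t\notin S\}.$$
The union $O\cup Y_S$ is contractible. To see this, raise each coordinate $y_t$ with $t\notin S$ linearly to $\max(y_t,\,1+\max_Sy)$. This homotopy preserves both $O$ and $Y_S$, and it ends in the convex set $O$.

Let $D$ be the set of vectors that are constant on each of some two disjoint blocks. It is a finite union of subspaces of codimension $6$. We claim that
$$(X\cup Y_S)\setminus D=(O\cup Y_S)\setminus D.\tag{3}$$
Take $y\notin Y_S\cup D$. Then $y$ equals $\max_Sy$ on some block $B\subset S$.

* Suppose $y\notin O$. Then $y_t\le\max_Sy$ for some $t\notin S$, so $y\notin Y_{S\cup\{t\}}$. Hence $y\notin X$.
* Suppose $y\in O$. No earlier set $T$ is contained in $S$, so the maximum of $y$ on $T$ is attained only outside $S$. A block on which it is attained would be disjoint from $B$, contrary to $y\notin D$. Hence $y\in X$.

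This proves (3). General position now gives $H_i(X\cup Y_S)\cong H_i(O\cup Y_S)=0$ for $i=2,3$. ∎

**Lemma 2.** *If there is a $C_n$-map $h:S^3\to Y$, then there is a $C_n$-map $S^3\to M$.*

*Proof.* Since $gY_S=Y_{S-1}$, the group $C_n$ acts on $P=\prod_SY_S$, and the diagonal embedding is equivariant. Regard $M$ as a subspace of $P$.

We first find a fixed point in $\prod_{S\ne\mathbb Z_n}Y_S$. Choose one set $S$ from each translation orbit of nonempty proper subsets. Its stabilizer $H$ is a proper subgroup of $\mathbb Z_n$. Let $p_S$ be the indicator vector of a coset of $H$ contained in $S$. By (2), $p_S\in Y_S$. As $p_S$ is $H$-invariant, the rule $p_{S-t}=g^tp_S$ is well defined, and it gives a fixed point.

Together with $h$, this fixed point gives a $C_n$-map $S^3\to P$. Both $M$ and $P$ are simply connected, so Lemma 1 shows that the pair $(P,M)$ is $2$-connected. We can therefore deform the map equivariantly until it sends the $2$-skeleton of an invariant triangulation into $M$.

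The map on the boundary of each tetrahedron is null-homotopic in $P$. By Lemma 1 it is null-homotopic in $M$. Fill in one tetrahedron from each orbit inside $M$, and extend equivariantly. ∎

Spaces defined by forbidding ties at the maximum were used by Karasev and Volovikov [5] to prove coincidence theorems. Lemma 1 is a splitting in the style of Hochster's formula; related descriptions of the homology of complements of diagonal arrangements appear in [4, 6, 7]. What matters here is that the splitting is induced by an equivariant map.

## 4. The cyclic map

**Lemma 3.** *For $n\ge6$ there is a $C_n$-map $S^3\to Y$.*

*Proof.* Triangulate $S^3$ as the join of two $n$-gons, with vertices $u_i=(\omega^{-i},0)$ and $v_i=(0,\omega^{-i})$ for $i\in\mathbb Z_n$. Send both $u_i$ and $v_i$ to the basis vector $e_i$, and extend linearly on simplices. This is a $C_n$-map to $\mathbb R^n$. (A similar map is used in [3], in the coordinates $x$.)

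Its values on the tetrahedron $[u_i,u_{i+1},v_l,v_{l+1}]$ are probability vectors supported in $\{i,i+1,l,l+1\}$. A probability vector whose support contains no block lies in $Y$. So we are done unless some set $\{i,i+1,l,l+1\}$ is a block.

In that case $B=\{0,1,k,k+1\}$ is a block for some $2\le k\le n/2$. Since $-B$ is a translate of $B$, the blocks are exactly the translates of $B$. Unless $(n,k)=(6,2)$, there is an $r\notin B$ such that $B$ is the only block in $B\cup\{r\}$:

* If $k\ge3$, take $r=2$. Then $B\cup\{r\}$ lies in the proper arc $\{0,\dots,k+1\}$ of $\mathbb Z_n$. If $B+t$ lies in this arc, then $t$ and $t+k$ both lie in $\{0,\dots,k\}$ modulo $n$. Thus $t=0$ or $t=k=n/2$, and in both cases $B+t=B$.
* If $k=2$ and $n\ge7$, take $r=5$. It has no neighbour in $B$, whereas each element of a block has a neighbour in that block.

In each orbit of tetrahedra whose index sets are blocks, choose a tetrahedron with index set $B$. Keep the map on its boundary, send its barycentre to $e_r$, and extend by coning. The new values are probability vectors whose supports lie in $B\cup\{r\}$ and omit an element of $B$. They therefore lie in $Y$. Extend this change equivariantly.

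For $(n,k)=(6,2)$ we give a formula. Put
$$U=z^2-\bar w^4,\qquad V=\operatorname{Re}(zw^2),\qquad F(z,w)_t=\operatorname{Re}(\omega^{2t}U)+(-1)^tV.$$
The generator $g$ multiplies $U$ by $\omega^2$ and $V$ by $-1$, so $F$ is equivariant. Suppose $F(z,w)$ is constant on $B=\{0,1,2,3\}$. Comparing $t=0,3$ gives $V=0$, and then comparing $t=0,1,2$ gives $U=0$. But $U=0$ means $z=\pm\bar w^2$, so $V=\pm|w|^4$. Hence $z=w=0$, which is impossible on $S^3$. By equivariance, $F$ lands in $M\subset Y$. ∎

For $n\ge 6$, Lemmas 2 and 3 give a $C_n$-map $F:S^3\to M$. This proves existence for the cyclic group.

## 5. From the cyclic group to the quaternion group

Let $F:S^3\to M$ be a $C_n$-map. For $|u|=1$, the vector $(\operatorname{Re}(u\omega^t))_t$ takes each value at most twice, so it lies in $M$. This defines a $C_n$-map from the circle $\{(u,0)\}\subset S^3$ to $M$. Since $M$ is simply connected, any two $C_n$-maps from this circle to $M$ are equivariantly homotopic. By homotopy extension we may assume that
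$$F(u,0)_t=\operatorname{Re}(u\omega^t).\tag{4}$$

The sphere is the union of the solid tori $T=\{|z|\ge|w|\}$ and $jT=\{|z|\le|w|\}$. Define $\Phi:T\to S^3$ by
$$\Phi(z,w)=\Bigl(2zw,\ (|z|^2-|w|^2)\,\frac{z^2}{|z|^2}\Bigr).$$
It satisfies $\Phi(\epsilon q)=g\Phi(q)$ and $\Phi(-q)=\Phi(q)$. Put
$$f(q)=\begin{cases}F(\Phi(q))_0,&q\in T,\\ -F(\Phi(jq))_0,&q\in jT.\end{cases}$$
On the common boundary $|z|=|w|$, both expressions equal $\operatorname{Re}(2zw)$, by (4). So $f$ is continuous. Since $j^2=-1$ and $\Phi$ is even, $f(jq)=-f(q)$ for all $q$.

Formula (1) now gives a $Q_{4n}$-map $S^3\to\mathbb R^n$. On $T$ it equals $F\circ\Phi$, so it sends $T$ into $M$. It therefore sends $jT$ into $jM=M$. This proves existence for $Q_{4n}$ when $n\ge6$.

## 6. Nonexistence for $n=4,5$

Let $G$ be either group. Define $c:\mathbb R^n\to\mathbb C^2$ by
$$c(y)=\Bigl(\sum_t y_t\omega^{-t},\ \sum_ty_t\omega^{-2t}\Bigr).$$
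This map is equivariant for the orientation-preserving action
$$\gamma(u,v)=(\omega u,\omega^2v),\qquad j(u,v)=(-\bar u,-\bar v).$$
Let $\Sigma$ be the unit sphere of $\mathbb C^2$ with this action.

The residues $\pm1,\pm2$ exhaust the nonzero elements of $\mathbb Z_n$. By Fourier inversion, the kernel of $c$ consists of the constant vectors. So $c/|c|$ is a $G$-map $N_G\to\Sigma$. It is not surjective:

* For $n=4$, the second coordinate of $c$ is real.
* For $n=5$, it misses $c(e_0)/|c(e_0)|$. Indeed, $c(y)=\lambda c(e_0)$ with $\lambda>0$ forces $y$ to be constant on $\{1,2,3,4\}$, which is a translate of $A$.

Thus a $G$-map $S^3\to N_G$ would give a $G$-map $S^3\to\Sigma$ of degree $0$.

Any two $G$-maps $S^3\to\Sigma$ have degrees congruent modulo $|G|$. To see this, use the $2$-connectivity of $\Sigma$ to make them agree on the $2$-skeleton by an equivariant homotopy. On each tetrahedron the two maps then glue to a map of a $3$-sphere, and the degrees of these glued maps add up to the difference of the two degrees. Since $G$ preserves both orientations, the $|G|$ tetrahedra in an orbit contribute equally.

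Now consider
$$\psi(z,w)=(z,w^2)\quad\text{for }C_n,\qquad \psi(z,w)=(zw,\ z^4-w^4)\quad\text{for }Q_{4n}.$$
Each map is equivariant and holomorphic, has homogeneous components, and vanishes only at the origin. So it is proper, and the degree of $\psi/|\psi|:S^3\to\Sigma$ is the number of preimages of a regular value of $\psi$.

For the first map, the regular value $(0,1)$ has the two preimages $(0,\pm1)$. For the second, the regular value $(1,0)$ has the eight preimages $(z,z^{-1})$ with $z^8=1$. But $|C_n|\in\{4,5\}$ does not divide $2$, and $|Q_{4n}|\in\{16,20\}$ does not divide $8$. Hence no $G$-map $S^3\to\Sigma$ has degree $0$, and there is no $G$-map $S^3\to N_G$.

This completes the proof of the theorem. ∎

## References

1. I. Bárány and J. Matoušek, *Simultaneous partitions of measures by k-fans*, Discrete Comput. Geom. 25 (2001), 317–334.
2. I. Bárány and J. Matoušek, *Equipartition of two measures by a 4-fan*, Discrete Comput. Geom. 27 (2002), 293–301.
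3. P. V. M. Blagojević, S. T. Vrećica and R. T. Živaljević, *Computational topology of equivariant maps from spheres to complements of arrangements*, arXiv:math/0403161 (2004). Journal version: Trans. Amer. Math. Soc. 361 (2009), 1007–1038.
4. N. Dobrinskaya, *Loops on polyhedral products and diagonal arrangements*, arXiv:0901.2871.
5. R. N. Karasev and A. Yu. Volovikov, *Configuration-like spaces and coincidences of maps on orbits*, arXiv:0911.4338.
6. I. Peeva, V. Reiner and V. Welker, *Cohomology of real diagonal subspace arrangements via resolutions*, Compositio Math. 117 (1999).
7. V. Tril, *On the connection between coordinate and diagonal arrangement complements*, arXiv:2409.18001.
8. S. T. Vrećica and R. T. Živaljević, *Arrangements, equivariant maps and partitions of measures by k-fans*, in Discrete and Computational Geometry: The Goodman–Pollack Festschrift, Springer, 2003.
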